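\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bF}{\mathbf{F}}

\title{A Short Proof of Complex Singularity Formation\\
for the Modified Harry-Dym Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costin and Tanveer proved that the inner small time expansion of the
solution of
$$H_t+H_y=-\tfrac12H^3+H^3H_{yyy},\qquad H(y,0)=y^{-1/2},$$
converges in a domain winding around a singularity of its leading term,
so that the solution itself is singular nearby. We give a short,
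self-contained proof. Its main step is an elementary majorant estimate:
convergence at one point spreads along every path on which the leading
term is analytic. No WKB analysis and no specially constructed domains
are needed. The same estimate shows that the singularity of the solution
is exactly an algebraic branch point with exponent $2/3$, and that its
scaled position is analytic in $t^{7/9}$.
\end{abstract}

\section{Introduction}

A single complex singularity in the initial data of a nonlinear evolution
equation can give birth at once to infinitely many. This process is
usually described by formal matched asymptotics; see \cite{Tanveer} for
Hele-Shaw flow with small surface tension, and \cite{GDM} for recent work
and references. Costin and Tanveer \cite{CT06} justified the formal
description for the modified Harry-Dym equation, which comes from the
Hele-Shaw problem.

Our aim is to prove their theorem by simpler means. There are three
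steps: (i) one Picard iteration gives convergence of the inner expansion
in the far field; (ii) a majorant lemma carries convergence to every
regular point of the leading term; (iii) after a change of variables, the
same lemma carries it into the singular point itself.

The problem is
\begin{equation}\label{ivp}
H_t+H_y=-\tfrac12H^3+H^3H_{yyy},\qquad H(y,0)=y^{-1/2}.
\end{equation}
In the inner variables
\begin{equation}\label{scal}
\eta=\frac{y-t}{t^{2/9}},\qquad \tau=t^{7/9},\qquad
H=t^{-1/9}G(\eta,\tau),
\end{equation}
the equation reads
\begin{equation}\label{pde}
G^3G_{\eta\eta\eta}
=\tfrac19\left(7\tau G_\tau-2\eta G_\eta-G\right)+\tfrac12\tau G^3 .
\end{equation}
The solution under study is the one with $G\sim\eta^{-1/2}$ in the sectors
$$S_\delta=\left\{\eta:\ |\eta|>R,\ |\arg\eta|<\tfrac49\pi-\delta\right\},
\qquad \delta>0,\quad R=R(\delta)\ \text{large}.$$
Its existence and uniqueness, and the convergence in these sectors of
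\begin{equation}\label{series}
G(\eta,\tau)=\sum_{k=0}^\infty\tau^kG_k(\eta),
\end{equation}
are due to Costin and Tanveer \cite{CT07}; we give a proof in
\S\ref{far}. The leading term satisfies
\begin{equation}\label{ode}
9G_0^3G_0'''+2\eta G_0'+G_0=0 .
\end{equation}

\begin{Definition}
We write $\mathcal R$ for the universal covering of the surface of regular
points obtained by continuing $G_0$ analytically from $S_\delta$. A branch
of an analytic function has a \emph{two-thirds point} at $\hat\eta$ if near
$\hat\eta$ it is the sum of a convergent series
$\sum_{j\ge2}c_j(\eta-\hat\eta)^{j/3}$ with $c_2\ne0$.
\end{Definition}

The singularities of $G_0$ were found numerically in \cite{Tanveer},
related to the second Painlev\'e equation in \cite{FT}, and located in
\cite{CT06} by the theory of \cite{CC}. To describe those near the
anti-Stokes line $\arg\eta=-\frac49\pi$, introduce $\zeta$ and $\lambda$ by
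\begin{equation}\label{zeta}
\zeta=\frac{4\sqrt2\,i}{27}\,\eta^{9/4}+\frac98\log\eta-\gamma
=2(\lambda-\tanh\lambda),
\end{equation}
where $\gamma$ is a constant. For large $n\in\mathbb N$, let $\eta_n$ be
the point near that line at which $\zeta=-2\pi in$. The following facts
concern only the ODE (\ref{ode}). We prove them in the Appendix.

\begin{Proposition}\label{G0}
For a suitable $\gamma$ the following hold.
\begin{enumerate}
\item[(i)] For each $a>0$ there is an $N$ such that $G_0$ continues
analytically to the quadrant $\Re\lambda\ge a$, $\Im\lambda\le-N$. There
$\eta^{1/2}G_0-\tanh^2\lambda\to0$ as $\Im\lambda\to-\infty$.
\item[(ii)] For large $n$, $G_0$ has a two-thirds point
$\hat\eta_n=\eta_n+o(|\eta_n|^{-5/4})$. It is the only singularity of this
branch within distance $r|\eta_n|^{-5/4}$ of $\eta_n$, where $r>0$ is
independent of $n$.
\end{enumerate}
\end{Proposition}

\begin{Remark}\label{domain}
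In the notation of \cite{CT06}, $\eta_n$, $\hat\eta_n$ and $\tanh\lambda$
are $\eta_s$, $\hat\eta_s$ and $\sqrt U$. For each large $n$,
\cite[\S3]{CT06} defines a domain
$\mathcal D=\mathcal D_A\cup\mathcal D_T$ that reaches infinity and winds
around $\hat\eta_n$. We need only these features of its definition:
\begin{itemize}
\item $|\eta|>\frac12|\eta_n|$ on $\mathcal D$, and
$|\arg\eta|<\frac49\pi-\delta$ on $\mathcal D_A$;
\item $\mathcal D_T$ is bounded, and on it
$|\arg\eta+\frac49\pi|\le\delta$ and $|\e^{-2\lambda}|\le B_0$.
\end{itemize}
Here $\delta\in(0,\frac\pi{63})$ and $B_0\in(0,1)$ do not depend on $n$.
\end{Remark}

Part (c) of our theorem is the main theorem of \cite{CT06}. Parts (a) and
(b) extend it.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(a)] For every $\delta>0$ and every compact $K\subset\mathcal R$
there is an $A$ such that
$$|G_k(\eta)|\le A^k(1+|\eta|)^{-k-1/2},\qquad
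k\ge1,\quad\eta\in S_\delta\cup K .$$
Thus (\ref{series}) converges uniformly on $S_\delta\cup K$ for small
complex $\tau$.
\item[(b)] Suppose that a branch of $G_0$ has a two-thirds point at
$\hat\eta$. Then for small $\tau$ the corresponding branch of $G$ is given,
in a fixed neighborhood of $\hat\eta$, by a convergent series
\begin{equation}\label{puiseux}
G(\eta,\tau)=\sum_{j\ge2}c_j(\tau)\bigl(\eta-\hat\eta(\tau)\bigr)^{j/3},
\end{equation}
where $\hat\eta(\tau)$ and the $c_j(\tau)$ are analytic,
$\hat\eta(0)=\hat\eta$ and $c_2(\tau)\ne0$.
\item[(c)] For each sufficiently large $n$, the series (\ref{series})
converges in $\mathcal D$ for all sufficiently small $\tau$. Moreover
$G(\cdot,\tau)$ has a singularity, of the same type as that of $G_0$ at
$\hat\eta_n$, which tends to $\hat\eta_n$ as $\tau\to0$.
\end{enumerate}
\end{Theorem}

Each $G_k$ with $k\ge1$ solves a linear ODE whose coefficients grow with
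$k$. The proof in \cite{CT06} inverts these equations with bounds uniform
in $k$. That takes WKB approximations in two regimes, domains in which
three phases all have ascent paths, and a matching across a boundary that
moves with $k$.

We avoid all this by observing that a loss of a factor $\e^{Ck}$ does no
harm, since it only reduces the radius of convergence. Along a path of
finite length we may therefore integrate (\ref{pde}) as an initial value
problem in $\eta$, whether or not the direction is stable. The precise
statement is the following.

\begin{Lemma}\label{key}
Let $\Omega$ be a simply connected Riemann surface spread without
ramification over the $z$-plane, and let $\bu_0:\Omega\to\mathbb C^d$ be
analytic. Let $\bF(z,\tau,\bu,\bv)$ be analytic in a neighborhood of
$\{(z,0,\bu_0(z),0):z\in\Omega\}$. Suppose that, near a single point
$(z_0,0)$, the function $\bu=\sum_{k\ge0}\tau^k\bu_k(z)$ is an analytic
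solution of
\begin{equation}\label{sys}
\bu_z=\bF(z,\tau,\bu,\tau\bu_\tau).
\end{equation}
Then every $\bu_k$ continues analytically to $\Omega$, and for each compact
$K\subset\Omega$ there is an $A$ such that $|\bu_k|\le A^k$ on $K$ for all
$k\ge1$.
\end{Lemma}

\begin{Remark}
In \cite{CT06} the type of the singularity is determined to leading order,
in the sense that $\frac1{2\pi i}\oint G_\eta\,d\eta/G$ is close to
$\frac23$ on a small circle. If one grants the far field convergence and
the description of $G_0$, both of which are recalled at the start of
\cite{CT06}, then \S\ref{compact} already supplies all the estimates for
the theorem in that form. Section \ref{far} and the Appendix prove those
two inputs, and \S\ref{type} gives the exact type. Apart from basic complex
analysis and ODE theory, the only result we quote is Levinson's theorem, in
the Appendix.
\end{Remark}

\begin{Remark}
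The tools are borrowed. Solving (\ref{ivp}) by a contraction after an
inverse Laplace transform is the method of \cite{CT00,CT07}. Lemma
\ref{key} is an estimate of Cauchy--Kovalevskaya type, with the majorant of
Lax \cite{Lax}. Passing to variables in which a movable singularity is a
regular point is a standard device for ODEs \cite{FH,HY}. For PDEs,
convergent singular expansions about a \emph{prescribed} singular manifold
are constructed in \cite{JP}; here the position of the singularity is
determined by the initial data.
\end{Remark}

\section{Estimates on $G_k$ in the far field}\label{far}

This section constructs $G$ and proves the following.

\begin{Proposition}\label{farprop}
For each $\delta>0$ there are $R$ and $C$ such that $G$ is analytic for
$\eta\in S_\delta$, $|\tau|<|\eta|/R$, and satisfies there
\begin{equation}\label{farbound}
|\eta^{1/2}G-1|\le C\left(|\eta|^{-9/2}+|\tau/\eta|\right)\le1 .
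\end{equation}
Hence, by Cauchy's inequalities, $|G_k|\le R^k|\eta|^{-k-1/2}$ on
$S_\delta$ for $k\ge1$.
\end{Proposition}

Multiply the term $\frac12H^3$ in (\ref{ivp}) by a complex parameter $\mu$.
Scaling will turn analyticity in $\mu$ into analyticity in $\tau$. With
$x=y-t$, $z=\frac23x^{3/2}$ and $H=x^{-1/2}(1+u)$, the problem becomes
\begin{equation}\label{ueq}
u_t-u_{zzz}=\mathcal N(u),\qquad u|_{t=0}=0,
\end{equation}
where
$$\mathcal N(u)=\bigl((1+u)^3-1\bigr)u_{zzz}
+(1+u)^3\left[\frac{5u_z}{9z^2}-\frac{5(1+u)}{9z^3}
-\frac\mu2\Bigl(\frac{3z}2\Bigr)^{-2/3}\right].$$

Let $\mathcal A$ be the set of Laplace transforms
$$f(z,t,\mu)=\int_0^{\infty\e^{i\theta}}\e^{-pz}\hat f(p,t,\mu)\,dp,
\qquad|\theta|<\tfrac\pi6,\quad\Re(z\e^{i\theta})>0 .$$
Here $\hat f$ is a polynomial in $\mu$ whose coefficients are continuous
for $|\arg p|<\frac\pi6$, $0\le t\le1$, analytic in $p$, and
$O(|p|^{-1/3}+|p|^m)$ for some $m$. Each such $f$ is analytic for
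$|\arg z|<\frac23\pi$. Products correspond to convolutions, $\partial_z$ to
multiplication by $-p$, and $z^{-a}$ to $p^{a-1}/\Gamma(a)$. Hence
$\mathcal N$ maps $\mathcal A$ into itself. So does the operator
$\mathcal T$ defined by
$$\widehat{\mathcal Tf}(p,t,\mu)
=\int_0^t\e^{-p^3(t-t')}\hat f(p,t',\mu)\,dt',$$
which solves $u_t-u_{zzz}=f$, $u|_{t=0}=0$. We define
$$u_0=0,\qquad u_{m+1}=\mathcal T\mathcal N(u_m).$$

\begin{proof}[Proof of Proposition \ref{farprop}]
Fix $\mu$ and a point $z_*$ with $|\arg z_*|<\frac23\pi-\frac32\delta$. Put
$$c=\sin\delta,\qquad\theta=-\tfrac14\arg z_*,\qquad\nu=c|z_*| ,$$
so that $\cos3\theta\ge c$ and $\Re(z_*\e^{i\theta})\ge\nu$. Let
$$\|f\|=\int_0^\infty\e^{-\nu r}
\max_{0\le t\le1}|\hat f(r\e^{i\theta},t,\mu)|\,dr,\qquad
\|f\|_3=\max_{0\le j\le3}\|\partial_z^jf\| .$$
Then
\begin{equation}\label{norms}
|f(z_*,t,\mu)|\le\|f\|,\quad\|fg\|\le\|f\|\,\|g\|,\quad
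\|z^{-a}\|=\nu^{-a},\quad\|\mathcal Tf\|_3\le\|f\|/c .
\end{equation}
The last inequality holds because, for $0\le j\le3$,
$$r^j\int_0^t\e^{-cr^3(t-t')}dt'\le r^j\min\{1,(cr^3)^{-1}\}\le1/c .$$

Set $\beta=\nu^{-3}+|\mu|\nu^{-2/3}$, so that
$\|\mathcal N(0)\|\le\beta$. Regard $\mathcal N(u)$ as a polynomial in $u$,
$u_z$, $u_{zzz}$. Each of its linear terms carries a factor $z^{-2}$,
$z^{-3}$ or $\mu z^{-2/3}$. So (\ref{norms}) gives, with an absolute
constant $C_1$,
\begin{equation}\label{lip}
\|\mathcal T\mathcal N(u)-\mathcal T\mathcal N(v)\|_3
\le\frac{C_1}c\,(\rho+\nu^{-2}+\beta)\,\|u-v\|_3
\end{equation}
whenever $\|u\|_3,\|v\|_3\le\rho\le1$. Take $\rho=2\beta/c$ and note that
$\nu^{-2}\le\beta^{2/3}$. If $\beta$ is less than a constant depending only
on $\delta$, the factor in (\ref{lip}) is at most $\frac12$. By induction,
$\|u_m\|_3\le\rho$ and
$$|(u_{m+1}-u_m)(z_*,t,\mu)|\le\|u_{m+1}-u_m\|_3\le2^{-m}\beta/c .$$

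The iterates do not depend on $z_*$. Hence, for large $R$, they converge
uniformly for $x\in S_\delta$, $|\mu|<|x|/R$, $0\le t\le1$. The limit $u$
is analytic in $(z,\mu)$, and
\begin{equation}\label{ubound}
|u|\le C\left(|x|^{-9/2}+|\mu/x|\right)
\end{equation}
with $C=C(\delta)$. The $z$-derivatives converge locally uniformly, and so
does $\partial_tu_{m+1}=\partial_z^3u_{m+1}+\mathcal N(u_m)$. Thus $u$
solves (\ref{ueq}).

For $0<b\le1$ write $f^b(z,t,\mu)=f(bz,b^3t,b^{-7/3}\mu)$. Substitution
gives $\mathcal N(f^b)=b^3\mathcal N(f)^b$ and
$b^3\mathcal T(f^b)=(\mathcal Tf)^b$, so $u_m^b=u_m$ for all $m$. Therefore
$u(z,t,\mu)=u(t^{-1/3}z,1,t^{7/9}\mu)$, that is,
$$H=t^{-1/9}G(t^{-2/9}x,\,t^{7/9}\mu),\qquad
G(\eta,\tau):=\eta^{-1/2}\bigl(1+u(\tfrac23\eta^{3/2},1,\tau)\bigr).$$
This $G$ solves (\ref{pde}), and for $\mu=1$ we recover (\ref{ivp}) and
(\ref{scal}). Finally, (\ref{ubound}) gives (\ref{farbound}) once $R$ is
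large enough.
\end{proof}

\begin{Remark}
The same estimate gives uniqueness. Let $\tilde u$ be another solution of
(\ref{ueq}), analytic and $O(|z|^{-a})$ for some $a>0$ at large $z$ in a
sector $|\arg z|<\frac\pi2+\epsilon$, uniformly for $0\le t\le T\le1$. Its
inverse Laplace transform is $O(p^{a-1}\e^{Cp})$ for $p>0$, and
$\tilde u=\mathcal T\mathcal N(\tilde u)$. Use the norms with $\theta=0$
and $t\le T$. Both $\|u\|_3$ and $\|\tilde u\|_3$ tend to $0$ as
$\nu\to\infty$, so (\ref{lip}) forces $\tilde u=u$. In particular, our $G$
is the solution considered in \cite{CT06,CT07}.
\end{Remark}

\section{Estimates on $G_k$ in compact subsets of $\mathcal R$}
\label{compact}

Here we prove Lemma \ref{key} and deduce Theorem \ref{main}(a). For power
series, $f\ll g$ means that each coefficient of $f$ is bounded in modulus
by the corresponding coefficient of $g$. Vectors carry the maximum norm.
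The series $\phi(x)=\sum_{k\ge1}x^k/k^2$ satisfies
\begin{equation}\label{lax}
\phi^2\ll7\phi,\qquad\text{since}\quad
\sum_{j=1}^{k-1}\frac{k^2}{j^2(k-j)^2}
=\sum_{j=1}^{k-1}\Bigl(\frac1j+\frac1{k-j}\Bigr)^2\le\frac{4\pi^2}6<7 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
The identity $\bu_0'=\bF(z,0,\bu_0,0)$ holds near $z_0$, hence on $\Omega$.
Subtracting $\bu_0$ from $\bu$, we may assume that $\bu_0=0$ and
$\bF(z,0,0,0)=0$. The coefficient of $\tau^k$ in (\ref{sys}) is a linear
ODE for $\bu_k$, whose inhomogeneous term is a polynomial in
$\bu_1,\dots,\bu_{k-1}$. All its coefficients are analytic on $\Omega$. So
the $\bu_k$ continue to $\Omega$, and (\ref{sys}) holds there as an
identity of formal series in $\tau$.

Enlarge $K$ so that each of its points is joined to $z_0$ by a path in $K$
of length at most some $\ell$. By Cauchy's inequalities there is an $M$
such that, for all $z\in K$,
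\begin{equation}\label{Fmaj}
\bF(z,\tau,\bu,\bv)\ll\sum_{m\ge1}(M\Sigma)^m,
\end{equation}
where $\Sigma$ is the sum of $\tau$ and the $2d$ components of $\bu$ and
$\bv$. Define $\epsilon$ by $(2d+1)M\epsilon=\frac1{14}$. Since
$\bu(z_0,\tau)$ converges, there is a $B\ge1/\epsilon$ with
$|\bu_k(z_0)|<\epsilon B^k/k^3$ for all $k\ge1$.

Parametrize one of the paths by its arclength $r$ from $z_0$, and put
$\rho=B\e^{r/\epsilon}$. We claim that along the whole path
\begin{equation}\label{claim}
|\bu_k|<\epsilon\rho^k/k^3\qquad(k\ge1).
\end{equation}
If not, let $k$ be the least index for which (\ref{claim}) fails somewhere,
and let $r_*>0$ be the first place where it fails for this $k$. For
$r\le r_*$, up to and including the terms in $\tau^k$, each of $\tau$,
$\bu$ and $\tau\bu_\tau$ is majorized by $\epsilon\phi(\rho\tau)$. To the
same order, (\ref{Fmaj}) and (\ref{lax}) give
$$\bu_z\ll\sum_{m\ge1}14^{-m}\phi(\rho\tau)^m\ll\phi(\rho\tau).$$
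Thus, for $r\le r_*$,
$$|\bu_k'|\le\frac{\rho^k}{k^2}=\frac d{dr}\,\frac{\epsilon\rho^k}{k^3}.$$
Integrating from $0$ to $r_*$ shows that (\ref{claim}) holds at $r_*$, a
contradiction. The lemma follows with
$A=(1+\epsilon)B\e^{\ell/\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The function $G_0$ has no zeros on $\mathcal R$. Indeed, at a zero of order
$m\ge1$ the first term of (\ref{ode}) would vanish to order at least $3m$,
and $2\eta G_0'+G_0$ to order at most $m$. Dividing (\ref{pde}) by $G^3$
therefore gives a system of the form (\ref{sys}) on $\Omega=\mathcal R$ for
$\bu=(G,G_\eta,G_{\eta\eta})$. By Proposition \ref{farprop}, any point of
$S_\delta$ can serve as $z_0$. Lemma \ref{key} gives the bound on $K$,
where $|\eta|$ is bounded, and Proposition \ref{farprop} gives it on
$S_\delta$.
\end{proof}

\section{Properties of $G$ near a two-thirds point}\label{type}

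We show that (\ref{pde}) becomes regular at a two-thirds point when
$w=G^{1/2}$ is the independent variable, and then finish the proof of
Theorem \ref{main}. For use in the Appendix we treat the family
\begin{equation}\label{family}
G^3G_{\eta\eta\eta}=\alpha G_\eta
+\kappa\left(7\tau G_\tau-2\eta G_\eta-G\right)+\tfrac12\tau G^3 ,
\end{equation}
which reduces to (\ref{pde}) for $\alpha=0$, $\kappa=\frac19$. Write
$L=7\kappa(2\tau\partial_\tau+1)$.

\begin{Lemma}\label{regular}
Let $G$ solve (\ref{family}) near a point where $GG_\eta\ne0$. Take
$h=w^2=G$ and $\tau$ as independent variables, write $\eta=X$, and put
$$f=\frac{X_h}w,\qquad V=GG_\eta^2=f^{-2},\qquad P=V_h,\qquad
Q=V_{hh}-\frac{2Lf}w .$$
Then
\begin{equation}\label{wsys}
\begin{aligned}
X_w&=2w^2f,\\
f_w&=-wf^3P,\\
P_w&=2wQ+4Lf,\\
Q_w&=2(L+\kappa)(f^3P)+\tau\left(7w^2f-w^4f^3P\right).
\end{aligned}
\end{equation}
The same holds for the ODEs obtained from (\ref{family}) and (\ref{wsys})
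by setting $\tau=0$.
\end{Lemma}

\begin{proof}
We have $G_\eta=1/X_h$, $G_\tau=-X_\tau/X_h$ and
$G_{\eta\eta\eta}=\frac12G_\eta(V/h)_{hh}$. Multiplying (\ref{family}) by
$2X_h$ gives
$$h^2V_{hh}-2hV_h+2V
=2\alpha-2\kappa(7\tau X_\tau+2X+hX_h)+\tau h^3X_h .$$
The $h$-derivative of the left side is $h^2V_{hhh}$. Since $X_h=h^{1/2}f$,
we get
$$V_{hhh}=-h^{-3/2}Lf-2\kappa h^{-1/2}f_h
+\tau\bigl(\tfrac72h^{1/2}f+h^{3/2}f_h\bigr).$$
The definition of $Q$ removes the first term on the right:
$$Q_h=-2h^{-1/2}(L+\kappa)f_h+\tau\bigl(\tfrac72h^{1/2}f+h^{3/2}f_h\bigr).$$
As $f_h=-\frac12f^3P$ and $\partial_w=2w\partial_h$, this is the last
equation of (\ref{wsys}). The other three restate the definitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
At a two-thirds point, $w=G_0^{1/2}$ is an analytic function of
$(\eta-\hat\eta)^{1/3}$ with a simple zero. Hence $\eta=X_0(w)$, where
$X_0-\hat\eta$ is analytic with a triple zero at $w=0$. So
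$f_0=X_0'/(2w^2)$ is analytic and nonzero in a disc $\Omega$ about $0$.

The corresponding $P_0$ and $Q_0$ are analytic in $\Omega$, except perhaps
for poles at $0$. We exclude these using (\ref{wsys}) with $\tau=0$. By the
second equation $P_0$ has at most a simple pole, and by the fourth so does
$Q_0'$. The derivative of a meromorphic function has no simple poles, so
$Q_0$ is analytic. By the third equation $P_0$ is analytic too.

Take $w_0\in\Omega\setminus\{0\}$. By part (a), $G$ is analytic near
$(X_0(w_0),0)$, and $GG_\eta\ne0$ there. By the implicit function theorem,
$\bu=(X,f,P,Q)$ is analytic near $(w_0,0)$. It solves (\ref{wsys}), which
has the form (\ref{sys}) with polynomial $\bF$. Lemma \ref{key} now
continues $\bu$ analytically to a polydisc about $(w,\tau)=(0,0)$ that
contains $(w_0,0)$.

Put $\hat\eta(\tau)=X(0,\tau)$. By the first equation of (\ref{wsys}),
$$\bigl(\eta-\hat\eta(\tau)\bigr)^{1/3}
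=w\bigl(\tfrac23f(0,\tau)+O(w)\bigr)^{1/3},\qquad f(0,0)\ne0 .$$
Inverting, we find that $w$ is an analytic function of
$(\eta-\hat\eta(\tau))^{1/3}$ and $\tau$ near the origin, with a simple
zero in the first variable. Since $G=w^2$, this is (\ref{puiseux}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We use Remark \ref{domain}. For large $n$ we have
$\mathcal D_A\subset S_\delta$. On $\mathcal D_T$ we have
$\Re\lambda\ge a:=-\frac12\log B_0>0$, so $2\lambda=\zeta+O(1)$ uniformly
in $n$. Also, $\zeta$ is bounded on $\mathcal D_T$, and
$\Im\zeta\le-c|\eta_n|^{9/4}$ there for a fixed $c>0$. For large $n$,
therefore, $\mathcal D_T$ lies in a compact part of the quadrant of
Proposition \ref{G0}(i), and so in a compact subset of $\mathcal R$.
Convergence in $\mathcal D$ follows from (a). The assertion about the
singularity follows from (b) and Proposition \ref{G0}(ii).
\end{proof}

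\section{Appendix: Singularities of the leading order equation}

We prove Proposition \ref{G0} directly, without the Borel summation theory
of \cite{CC}. Put $s=\frac{4\sqrt2\,i}{27}\eta^{9/4}$,
$G_0=\eta^{-1/2}W(s)$ and $\vartheta=s\,d/ds$. Then (\ref{ode}) becomes
\begin{equation}\label{theta}
q(\vartheta)W=s^2W^{-3}\vartheta W,\qquad
q(\vartheta)=(\vartheta-\tfrac29)(\vartheta-\tfrac23)
(\vartheta-\tfrac{10}9),
\end{equation}
or, written out,
\begin{equation}\label{Weq}
W'''+\frac{W''}s+\frac{11W'}{81s^2}-\frac{40W}{243s^3}=\frac{W'}{W^3}.
\end{equation}
By (\ref{farbound}), $W-1$ and $W'$ are $O(s^{-2})$ in closed subsectors of
$-\frac\pi2<\arg s<\frac{3\pi}2$. The function
$\tilde W(s)=W(\e^{i\pi}s)$ also solves (\ref{theta}). It obeys the same
estimates in closed subsectors of $-\frac{3\pi}2<\arg s<\frac\pi2$, a
sector that contains the anti-Stokes line $\arg s=-\frac\pi2$. We study the
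difference $g=W-\tilde W$.

\subsection{The Stokes constant}

First, $g\not\equiv0$. Otherwise $W$ would be a bounded, single-valued
function of $s^2$ near infinity, and so the sum of a convergent series
$\sum_{m\ge0}a_ms^{-2m}$ with $a_0=1$. Write
$W^{-2}=1-\sum_{m\ge1}b_ms^{-2m}$. Then (\ref{theta}) gives
$mb_m=|q(2-2m)|\,a_{m-1}$. The Taylor coefficients of $(1-x)^{-1/2}$ are
positive, so by induction $a_m\ge\frac12b_m>0$. Hence
$a_m/a_{m-1}\to\infty$, a contradiction.

Subtracting the equations (\ref{Weq}) for $W$ and $\tilde W$ gives
\begin{equation}\label{geq}
g'''+\frac{g''}s-\Bigl(1+\frac1{4s^2}\Bigr)g'=\Psi(s,g,g').
\end{equation}
Here $\Psi$ is analytic for small $g,g'$ and for large $s$ with
$-\frac{3\pi}4\le\arg s\le\frac\pi4$, and
\begin{equation}\label{Psi}
\Psi(s,0,0)=0,\qquad
|\Psi_g|+|\Psi_{g'}|\le C\left(|s|^{-2}+|g|+|g'|\right).
\end{equation}
On the positive real axis $g$ and $g'$ are $O(s^{-2})$, so there $g$ solves
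a linear equation
$$g'''+g''/s-\bigl(1+O(s^{-2})\bigr)g'+O(s^{-2})\,g=0 .$$

We use the following case of Levinson's theorem
\cite[Ch.~3, Theorem 8.1]{CL}. Suppose that the matrix $M_0$ has distinct
real eigenvalues $m_j$, with eigenvectors $\mathbf e_j$, and that
$M_0+M_1/s$ has eigenvalues $m_j+\beta_j/s+O(s^{-2})$. Then the system
$\mathbf y'=(M_0+M_1/s+O(s^{-2}))\mathbf y$ has a basis of solutions
$s^{\beta_j}\e^{m_js}(\mathbf e_j+o(1))$ as $s\to+\infty$.

In our case the basis behaves like $1$, $s^{-1/2}\e^s$ and
$s^{-1/2}\e^{-s}$. Since $g\to0$ and $g\not\equiv0$, there is a constant
$C_0\ne0$ such that
$$g\sim-g'\sim E(s):=C_0s^{-1/2}\e^{-s}\qquad(s\to+\infty).$$
We choose $\gamma$ in (\ref{zeta}) so that $E=-4\e^{-2-\zeta}$.

\subsection{Continuation to the anti-Stokes line}

For small $\epsilon>0$ let
$$\Omega=\{s:\ \Re s-\Im s>1/\epsilon,\ |E(s)|<\epsilon\}.$$
For $s\in\Omega$ and $r\ge0$ we have $|E(s+r)|\le\e^{-r/2}|E(s)|$, and so
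$s+r\in\Omega$. Substitute
$$g'=-Ev,\qquad g(s)=\int_0^\infty(Ev)(s+r)\,dr .$$
Then (\ref{geq}) becomes $v''-2v'=-\Psi/E$. Together with the condition
$v\to1$ as $\Re s\to+\infty$, this is equivalent to
\begin{equation}\label{volterra}
v(s)=1-\int_0^\infty\frac{1-\e^{-2r}}2\,\frac\Psi E(s+r)\,dr .
\end{equation}

Consider analytic functions on $\Omega$ with $|v|\le2$. For them
$|g|,|g'|\le4|E|$. By (\ref{Psi}), both $\Psi/E$ and its Lipschitz constant
with respect to $v$ in the supremum norm are $O(|s|^{-2}+|E|)$. The
integral of this bound from $s$ to $s+\infty$ is
$O(|s|^{-1}+|E|)=O(\epsilon)$. So the right side of (\ref{volterra}) is a
contraction of this ball. The same is true for continuous functions on a
far part of the positive real axis, where the fixed point must therefore be
our $-g'/E$. Thus $W=\tilde W+g$ continues to $\Omega$. From
$v=1+O(|s|^{-1}+|E|)$ we obtain
\begin{equation}\label{Wasym}
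W=1+E+O\left(|s|^{-2}+|E|^2\right),\qquad s\in\Omega .
\end{equation}

\subsection{Proof of Proposition \ref{G0}}

Let $s_n=s(\eta_n)$. As $n\to\infty$,
$E(s_n+\sigma)\to-4\e^{-2-\sigma}$ locally uniformly in $\sigma$. By
(\ref{Wasym}), the functions $W(s_n+\sigma)$ form a normal family on a
right half-plane. Every limit $Y$ satisfies
$$Y^3Y'''=Y',\qquad Y=1-4\e^{-2-\sigma}+O(\e^{-2\sigma}).$$
Two integrations from $+\infty$ give $YY'^2=(1-Y)^2$, and a third gives
\begin{equation}\label{profile}
Y=\tanh^2\lambda,\qquad\sigma=2(\lambda-\tanh\lambda).
\end{equation}
So the limit is unique, and the whole sequence converges to $Y$.

(i) For large $a'$ and $N$, the quadrant $\Re\lambda\ge a'$,
$\Im\lambda\le-N$ corresponds to a subset of $\Omega$. It remains to cover
the strip $a\le\Re\lambda\le a'+1$. Replacing $\lambda$ by $\lambda-\pi in$
shifts $\zeta$ by $-2\pi in$, and $d\zeta/d\lambda=2\tanh^2\lambda$ is
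finite and nonzero for $\Re\lambda>0$. After this shift, equation
(\ref{Weq}) written in the variable $\lambda$ converges, as $n\to\infty$,
to the equation for $Y$, uniformly on the rectangle
$$a\le\Re\lambda\le a'+1,\qquad|\Im\lambda|\le\pi .$$
The initial data at $\lambda=a'+1$ converge too. The limit solution
$\tanh^2\lambda$ is analytic and nonzero on the rectangle. By continuous
dependence, for all large $n$ the function $W$ continues to the rectangle,
and it converges there to $\tanh^2\lambda$. Consecutive continuations agree
on their overlap, because they agree where $\Re\lambda\ge a'$. This proves
(i).

(ii) Put $\kappa_n=-2/(9s_n)$ and
$$Y_n(\sigma)=\eta_n^{1/2}G_0\bigl(\eta_n(1-2\kappa_n\sigma)\bigr).$$
The argument of $G_0$ here corresponds to $s=s_n+\sigma+o(1)$, so
$Y_n\to Y$ locally uniformly on a right half-plane. By (\ref{ode}), $Y_n$
solves (\ref{family}) in the variable $\sigma$, with $\tau=0$, $\alpha=1$
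and $\kappa=\kappa_n\to0$.

Apply Lemma \ref{regular} near a fixed $w_0\in(0,1)$ close to $1$. It gives
solutions $(X_n,f_n,P_n,Q_n)$ of (\ref{wsys}) with $\tau=0$,
$\kappa=\kappa_n$. Their values at $w_0$ converge to those of the solution
corresponding to (\ref{profile}), which is
$$X=2(\operatorname{artanh}w-w),\quad f=\frac1{1-w^2},\quad
P=-2(1-w^2),\quad Q=2 .$$
This solution is analytic for $|w|<1$. By continuous dependence, the
convergence extends to every compact subset of that disc. In particular
$X_n(0)\to0$ and $f_n(0)\to1$. The functions $(X_n(w)-X_n(0))^{1/3}$
converge near $w=0$ to a function with a simple zero, so for large $n$
their inverses are analytic in a fixed disc. In that disc $Y_n=w^2$ is an
analytic function of $(\sigma-X_n(0))^{1/3}$ with a double zero at the
origin. Since $|\eta_n\kappa_n|$ is a constant multiple of
$|\eta_n|^{-5/4}$, this proves (ii), with
$\hat\eta_n=\eta_n(1-2\kappa_nX_n(0))$. \qed

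\end{document}
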